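\documentclass{amsart}
\usepackage{amssymb}

\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\cal{\mathcal}
\newcommand\e{\mathrm{e}}
\newcommand\im{\mathrm{i}}
\newcommand\dd{\mathrm{d}}
\newcommand\Oh{\mathrm{O}}
\newcommand\oh{\mathrm{o}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Explicit Sequences and Algebraic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flajolet, Gerhold, and Salvy proved that the sequences $\e^{cn^\theta}$, for non-trivial real parameters, are not holonomic, and likewise seven sequences such as $1/(n!+1)$ and $1/\zeta(n+2)$. We show that the generating functions of all these sequences satisfy no algebraic differential equation, linear or not, and we determine the exceptions for all complex $c$ and~$\theta$. The main step is arithmetic: for $c\ne0$ and $\theta\notin\Z$, the numbers $\e^{cn^\theta}$ generate a field of infinite transcendence degree. A monodromy argument then gives a general criterion for sequences with an analytic lifting, and shows that the generating functions with $\Re(\theta)<1$ are differentially independent.
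\end{abstract}

\maketitle

\section*{\bf Introduction}

A sequence $(f_n)$ is \emph{holonomic} when its generating function $f(z)=\sum f_nz^n$ solves a linear differential equation with polynomial coefficients. A much larger class is obtained by allowing non-linear equations. The formal series $f$ is \emph{D-algebraic} if
\[
P\bigl(z,f(z),f'(z),\dots,f^{(\rho)}(z)\bigr)=0
\]
for some non-zero polynomial $P$ with complex coefficients. If there is no such equation, we call the series and its coefficient sequence \emph{hypertranscendental}.

Non-holonomicity is known for many sequences in closed form, among them
\begin{equation}\label{classic}
\log n,\quad n^\alpha\ (\alpha\notin\Z),\quad \log\log n,\quad \arctan n,\quad \sqrt{n^2+1},\quad \e^{\e^{1/n}};
\end{equation}
see \cite{BGKL,FGS05,Gerhold}. Flajolet, Gerhold, and Salvy~\cite[Theorem~1]{FGS10} added the sequences $\e^{cn^\theta}$, with $c,\theta\in\R$, $c\neq0$, $\theta\ne0,1$, and those in~\eqref{list} below. They left open the cases of $\cos\sqrt n$ and $\cosh\sqrt n$. Their proofs rest on the structure of singularities of linear equations, which has no counterpart for non-linear ones. We rely mostly on two other constraints.
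\begin{quote}\small
{\bf Finiteness principle.} The coefficients of a D-algebraic series lie in a finitely generated field and have small denominators. Moreover, a single equation cannot have solutions that vary in arbitrarily many independent directions.
\end{quote}

By a \emph{power sum} we mean a function
\begin{equation}\label{psum}
p(n)=c_1n^{\theta_1}+\dots+c_rn^{\theta_r},\qquad r\ge 0,
\end{equation}
with non-zero complex $c_m$ and distinct complex~$\theta_m$. Our main result is the following.

\begin{theorem}\label{main}
$(i)$~Let $c,\theta\in\C$. The sequence $\e^{cn^\theta}$ is hypertranscendental unless
\[
c=0,\qquad\text{or}\qquad \theta\in\{0,1\},\qquad\text{or}\qquad \theta\in\Z_{\ge2}\ \text{and}\ c\in\im\pi\Q .
\]
More generally, for a power sum $p$, the sequence $\e^{p(n)}$ is hypertranscendental unless $p$ is a polynomial whose coefficients of degree at least~$2$ lie in $\im\pi\Q$. In all the exceptional cases the generating function is rational.

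$(ii)$~The following sequences are hypertranscendental:
\begin{equation}\label{list}
\frac1{2^n\pm1},\quad \frac1{n!+1},\quad \Gamma(n\sqrt2),\quad \frac{\Gamma(n\sqrt2)}{\Gamma(n\sqrt3)},\quad \Gamma(n\im),\quad \frac1{\zeta(n+2)}.
\end{equation}

$(iii)$~So are $\cos(cn^\theta)$ and $\cosh(cn^\theta)$, for all complex $c\ne0$ and $\theta\notin\Z$.
\end{theorem}

Some cases follow from earlier work. For real $c>0$ and $\theta>1$, the sequence $\e^{cn^\theta}$ grows too fast, as noted in~\cite{FGS10}. The sequences $\e^{cn^2}$ and $1/(2^n\pm1)$ lead to linear $q$-difference equations, to which the theorem of Adamczewski, Dreyfus, and Hardouin~\cite{ADH} applies. The sequence $\Gamma(n\sqrt2)$ is covered by a theorem of Malgrange and Sibuya, recalled in Section~\ref{sec:coef}. When $c$ is algebraic and $\theta\in\Q\setminus\Z$, the Lindemann--Weierstrass theorem can replace Theorem~\ref{field} below, and this already settles $\cos\sqrt n$ and $\cosh\sqrt n$. For arbitrary parameters we use the next statement, which has no Diophantine hypothesis.

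\begin{theorem}\label{field}
Let $p$ be the power sum~\eqref{psum}. The field $\Q(\e^{p(1)},\e^{p(2)},\dots)$ has finite transcendence degree if and only if all the $\theta_m$ are integers. It is finitely generated if and only if they are all non-negative integers.
\end{theorem}

Philippon~\cite{PhCrit} and Diaz~\cite{Diaz} obtained large transcendence degrees for numbers $\e^{x_iy_j}$, assuming measures of linear independence for the $x_i$ and the $y_j$. For $r=1$, their results apply whenever the numbers $n^\theta$ have such measures, for instance when $\theta\in\Q\setminus\Z$. The idea of using effective elimination, so that a measure is needed only at a sparse set of heights, goes back to Brownawell~\cite{Brownawell}. Our proof follows this tradition, and we claim no novelty for its general scheme.

Our last theorem concerns the analytic liftings studied in~\cite{BGKL,FGS10}. For $R\ge0$, let $\cal L_R$ be the set of functions $\phi(s)$ analytic on the part $|s|>R$ of the Riemann surface of the logarithm such that, for every $\varepsilon>0$, one has $\phi(s)=\Oh(\e^{\varepsilon|s|})$ as $|s|\to\infty$ with $\arg s$ bounded.

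\begin{theorem}\label{mono}
$(i)$~If $\phi\in\cal L_R$ does not extend to a meromorphic function on $\C$, then the sequence $(\phi(n))_{n>R}$ is hypertranscendental. This applies to all the sequences in~\eqref{classic}.

$(ii)$~The series $\sum_{n\ge1}\e^{cn^\theta}z^n$, where $(c,\theta)\in\C^2$ ranges over the pairs with $c\theta\ne0$ and $\Re(\theta)<1$, are differentially independent: these series and all their derivatives are algebraically independent over $\C(z)$.
\end{theorem}

Ostrowski~\cite{Ostrowski} proved the case $n^\alpha$ for $\alpha\in\Q\setminus\Z$ and left irrational $\alpha$ open. The monodromy of that series was computed by Costin and Garoufalidis~\cite{CG}. A related use of differences between solutions of one equation appears in the work of Wang and Zhong~\cite{WZ} on pattern-avoiding permutations.

\smallskip\noindent
{\bf Plan of the paper.} Section~\ref{sec:coef} collects classical constraints on the coefficients of D-algebraic series. Three families of sequences are then treated in turn.
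\begin{itemize}
\item[---] \emph{Exponentials of power sums.} Section~\ref{sec:exp} exploits the identity $(mn)^\theta=m^\theta n^\theta$ to prove Theorem~\ref{field}, and deduces parts $(i)$ and $(iii)$ of Theorem~\ref{main}.
\item[---] \emph{Meromorphic liftings.} Section~\ref{sec:mero} handles the list~\eqref{list} by means of denominators, a Lindel\"of representation, and patterns of squarefree numbers.
\item[---] \emph{Non-polar singularities.} Section~\ref{sec:mono} proves Theorem~\ref{mono} by acting independently at infinitely many singularities.
\end{itemize}

\section{\bf Coefficients of D-Algebraic Series}\label{sec:coef}

Write $\delta=z\,\dd/\dd z$. A series $f$ is D-algebraic exactly when $\C(z,f,f',\dots)$ has finite transcendence degree over~$\C$. In that case $f$ satisfies equations with \emph{constant} coefficients, both in $f,\delta f,\delta^2f,\dots$ and in $f,f',f'',\dots$. D-algebraicity is preserved by sums, products, differentiation, and changes of finitely many coefficients. By linear algebra, the coefficients of the equation can be taken in any field that contains all the $f_n$.

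The first lemma goes back to Hurwitz, P\'olya, and Popken; see~\cite{Mahler}. We include a proof because we need the precise shape of the denominators.

\begin{lemma}[Denominators]\label{denom}
Let $f$ be D-algebraic, with coefficients in a field $K\subset\C$. There are a finitely generated ring $A\subset K$ and a polynomial $q\in A[X]$ without positive integer roots such that
\[
D_nf_k\in A\quad(k\le n),\qquad\text{where}\quad D_n:=\prod_{k=1}^nq(k)^{\lfloor n/k\rfloor}.
\]
In particular, the $f_n$ generate a finitely generated field. If $K$ is a number field, there are positive integers $d_n$, with $\log d_n=\Oh(n\log^2n)$, such that $d_nf_k$ is an algebraic integer for all $k\le n$.
\end{lemma}

\begin{proof}
Take an equation $P[f]:=P(z,f,\delta f,\dots,\delta^\rho f)=0$, with $P\in K[z,y_0,\dots,y_\rho]$ of least total degree in the $y_j$. With $P_j=\partial P/\partial y_j$, the series $P_j[f]$ are not all zero. Let $m$ be the least of their orders, and let $\ell_j$ be the coefficient of $z^m$ in $P_j[f]$. Choose $N>m$ so large that $q(X):=\sum_j\ell_j(X+N)^j$ has no positive integer root.

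Write $f=f^*+z^Ng$, with $\deg f^*\le N$ and $g(0)=0$. Taylor's formula gives
\[
0=P[f^*]+z^N\sum_jP_j[f^*]\,(\delta+N)^jg+z^{2N}(\cdots),
\]
where the dots stand for a polynomial in $z,g,\dots,\delta^\rho g$. We have $P_j[f^*]=\ell_jz^m+\Oh(z^{m+1})$, so the polynomial $P[f^*]$ is divisible by $z^{N+m+1}$. Division by $z^{N+m}$ yields
\begin{equation}\label{normal}
q(\delta)g=z\,M(z,g,\dots,\delta^\rho g),
\end{equation}
with $M$ a polynomial over $K$. Let $A$ be generated by the coefficients of $q$, $M$, and~$f^*$. By~\eqref{normal}, $q(n)g_n$ is an $A$-linear combination of products $g_{k_1}\cdots g_{k_j}$ with $k_1+\dots+k_j\le n-1$. In $A$, the product $D_{k_1}\cdots D_{k_j}$ divides $D_{n-1}$, and $q(n)D_{n-1}$ divides $D_n$. Induction gives $D_ng_n\in A$, and the first assertion follows.

Over a number field, multiply~\eqref{normal} by an integer so that $q$ and $M$ have integral coefficients. Then $D_ng_k$ is integral for $k\le n$. We take for $d_n$ the absolute value of the norm of $D_n$, multiplied by a common denominator for $f^*$.
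\end{proof}

We also use the theorem of Maillet, in the sharp form due to Malgrange~\cite{Malgrange} and Sibuya~\cite[App.~2]{Sibuya}; see also~\cite{GG}. It states that a D-algebraic series either converges or has exact Gevrey order $1/k$, where $k$ is a positive slope of the Newton polygon of the linearized equation. These slopes are rational. Hence
\begin{equation}\label{gevrey}
f\ \text{D-algebraic}\quad\Longrightarrow\quad
\sigma(f):=\limsup_{n\to\infty}\frac{\log^+|f_n|}{n\log n}\ \text{is finite and rational.}
\end{equation}

\section{\bf Exponentials of Power Sums}\label{sec:exp}

\subsection{Three Auxiliary Estimates}

The first estimate is a measure of linear independence that is required to hold only at infinitely many heights. The resultant argument in its proof is due to Gelfond; compare~\cite{DS}.

\begin{lemma}\label{measure}
Let $\theta\in\C\setminus\Z$ and $\ell\ge2$. There are positive integers $n_1,\dots,n_\ell,\kappa$ and infinitely many positive integers $H$ such that
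\begin{equation}\label{meas}
|b_1n_1^\theta+\dots+b_\ell n_\ell^\theta|\ge H^{-\kappa}\qquad\text{for all }b\in\Z^\ell\text{ with }0<\|b\|_\infty\le H.
\end{equation}
\end{lemma}

\begin{proof}
If $\theta$ is rational, take distinct primes $n_j$. The numbers $n_j^\theta$ are algebraic and linearly independent over $\Q$, so Liouville's inequality applies.

Otherwise $1,\theta$ are linearly independent over $\Q$, and so are $\log2,\log3,\log5$. By the six exponentials theorem~\cite[Ch.~II]{Lang}, $\xi=u^\theta$ is transcendental for some $u\in\{2,3,5\}$. Put $n_j=u^{j-1}$ and $\kappa=2\ell^2$. Suppose that~\eqref{meas} fails for every large~$H$. Then some non-zero $P\in\Z[X]$ of degree less than $\ell$ and height at most $H$ has $|P(\xi)|<H^{-2\ell^2}$. One of its primitive irreducible non-constant factors, say $P_H$, satisfies $|P_H(\xi)|<H^{-2\ell}$, and its height is $\Oh(H)$. The resultant of $P_H$ and $P_{H+1}$ is an integer of size
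\[
\Oh(H^{2\ell-1})\max\bigl(|P_H(\xi)|,|P_{H+1}(\xi)|\bigr)=\Oh(1/H),
\]
so it vanishes for large $H$. Thus $\pm P_H$ is eventually a fixed polynomial. It vanishes at $\xi$, which is impossible.
\end{proof}

The second is a simple case of the zero estimates of Masser~\cite{Masser} and Philippon~\cite{PhZero}, and we follow their argument. For a subset $\Sigma$ of the group $(\C^*)^d$, let $\Sigma^k$ be the set of products of $k$ elements of $\Sigma$, with $\Sigma^0=\{1\}$.

\begin{lemma}[Zero estimate]\label{zero}
Let $\Sigma\subset(\C^*)^d$ be finite and contain $1$. Suppose that a non-zero polynomial $Q$, of degree at most $H$ in each variable, vanishes on $\Sigma^d$. Then there is $a\in\Z^d$, with $0<\|a\|_\infty\le H$, such that $x^a=x_1^{a_1}\cdots x_d^{a_d}$ takes at most $(dH)^d$ values on $\Sigma$.
\end{lemma}

\begin{proof}
Let $V_k=\{x\in(\C^*)^d: Q(yx)=0\text{ for all }y\in\Sigma^k\}$. Then $V_0\supset\dots\supset V_d\ni1$ and $\dim V_0\le d-1$. Hence $\dim V_k=\dim V_{k+1}$ for some $k<d$. Let $W$ be an irreducible component of $V_{k+1}$ of this dimension. For each $y\in\Sigma$, the translate $yW$ lies in $V_k$ and is therefore a component of $V_k$. By B\'ezout's inequality, $V_k$ has at most $(dH)^d$ components. So $\Sigma$ meets at most $(dH)^d$ cosets of the group $T=\{y:yW=W\}$.

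The polynomials of degree at most $H$ in each variable that vanish on $W$ form a space that contains $Q$ and is stable under $T$. As $T$ acts diagonally on monomials, this space contains a non-zero polynomial whose monomials all induce the same character of $T$. That polynomial vanishes on $W$, so it has at least two monomials. Their quotient $x^a$ is constant on the cosets of $T$.
\end{proof}

The third estimate is a theorem of Jeronimo and Perrucci~\cite[Theorem~1]{JP}. Let $\Delta_k=\{y\in\R_{\ge0}^k:\sum y_i\le1\}$. If $g\in\Z[y_1,\dots,y_k]$ has degree $D$, has coefficients of bitsize at most $\beta$, and is positive on $\Delta_k$, then
\begin{equation}\label{jp}
\min_{\Delta_k}g\ \ge\ 2^{-(\beta+1)D^{k+1}}D^{-(k+1)D^{k+1}}.
\end{equation}

\subsection{Infinite Transcendence Degree}

\begin{proposition}\label{inf}
Let $p:\Z_{>0}\to\C$. Assume that the dilates $n\mapsto p(hn)$, for $h\in\Z_{>0}$, span a finite-dimensional space that contains $n\mapsto n^\theta$ for some $\theta\notin\Z$. Then the numbers $\e^{p(n)}$ generate a field of infinite transcendence degree.
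\end{proposition}

\begin{proof}
Choose a basis $p(h_1\,\cdot),\dots,p(h_r\,\cdot)$ of the space. There are functions $v_m$ and constants $\rho_m$ such that, for all positive integers $x,y$,
\begin{equation}\label{dil}
p(xy)=\sum_{m=1}^rp(h_mx)\,v_m(y),\qquad x^\theta=\sum_{m=1}^r\rho_m\,p(h_mx).
\end{equation}
Suppose that the transcendence degree is a finite number $t$, and set
\[
k=2t+2,\qquad \tau=2k+5,\qquad d=\tau(r+1)+1,\qquad \ell=r(d+2)+1.
\]
Take $n_1,\dots,n_\ell,\kappa$ from Lemma~\ref{measure}, and let $H$ tend to infinity through integers satisfying~\eqref{meas}. Implied constants are independent of $H$. Consider the fixed array
\[
\gamma_{ij\mu}=\exp p(n_in_jh_\mu),\qquad 1\le i\le d,\quad 1\le j\le\ell,\quad1\le\mu\le r.
\]
For any array $\gamma'$ of non-zero numbers of the same format, and any integer matrix $B=(b_{j\mu})$, define the point
\[
x_B(\gamma')=\Bigl(\prod_{j,\mu}(\gamma'_{ij\mu})^{b_{j\mu}}\Bigr)_{1\le i\le d}\in(\C^*)^d.
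\]
Let $\cal B$ be the set of matrices with entries in $\{0,\dots,dH\}$, and put $K=H^\tau$. There are three steps.

\smallskip
$(i)$~\emph{There is a non-zero polynomial $Q$, with coefficients in $\{0,\pm1\}$ and degree at most $H$ in each of $d$ variables, such that $|Q(x_B(\gamma))|\le\e^{-K/2}$ for all $B\in\cal B$.}

For $a\in\{0,\dots,H\}^d$ and $B\in\cal B$, the first identity in~\eqref{dil} gives
\[
x_B(\gamma)^a=\exp\sum_{m=1}^r\Bigl(\sum_ia_i\,p(h_mn_i)\Bigr)\Bigl(\sum_{j,\mu}b_{j\mu}v_m(n_jh_\mu)\Bigr).
\]
Both factors in parentheses are $\Oh(H)$. After rescaling, the exponent is $\sum_m\alpha_m(a)w_m(B)$, with $|w_m(B)|\le1$ and $\sum_m|\alpha_m(a)|\le CH^2$ for a constant $C$. There are $L=(H+1)^d$ indices $a$. For $\lambda\in\{0,\pm1\}^L$, put
\[
\Phi_\lambda(w)=\sum_a\lambda_a\exp\sum_m\alpha_m(a)w_m,\qquad w\in\C^r .
\]
The moduli of its Taylor coefficients of total degree $j$ add up to at most
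\[
L\,(CH^2)^j/j!\le L\,\e^{\e CH^2-j}\le\e^{K/4-j}.
\]
At most $K^r$ coefficients have degree less than $K$. Sort their real and imaginary parts into intervals of length $\e^{-K}$. There are at most $(3\e^{2K})^{2K^r}=\exp\Oh(K^{r+1})$ possible outcomes. This is less than $2^L$, because $L>HK^{r+1}$. Two distinct vectors of $\{0,1\}^L$ therefore give the same outcome. For their difference $\lambda$, and all $w$ with $|w_m|\le1$,
\[
|\Phi_\lambda(w)|\le2K^r\e^{-K}+2\e^{-3K/4}\le\e^{-K/2}.
\]
We take $Q=\sum_a\lambda_ax^a$.

\smallskip
$(ii)$~\emph{If $\gamma'_{ij\mu}=\gamma_{ij\mu}\e^{\eta_{ij\mu}}$ with $|\eta_{ij\mu}|\le H^{-2\kappa-3}$, then $Q(x_B(\gamma'))\ne0$ for some $B\in\cal B$.}

Otherwise, Lemma~\ref{zero} applies to the set $\Sigma$ of points $x_B(\gamma')$ with $0\le b_{j\mu}\le H$. Let $a$ be the vector that it provides. For $b\in\{0,\dots,H\}^\ell$ and $1\le \mu\le r$, put
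\[
u_\mu(b)=\sum_{i,j}a_ib_j\bigl(p(n_in_jh_\mu)+\eta_{ij\mu}\bigr).
\]
Then $\e^{u_\mu(b)}$ is a value of $x^a$ on $\Sigma$, and $u_\mu(b)=\Oh(H^2)$. So each $u_\mu$ takes $\Oh(H^{d+2})$ values. On the other hand, for $b\ne b'$, the second identity in~\eqref{dil} gives
\[
\sum_\mu\rho_\mu\bigl(u_\mu(b)-u_\mu(b')\bigr)=\Bigl(\sum_ia_in_i^\theta\Bigr)\Bigl(\sum_j(b_j-b'_j)n_j^\theta\Bigr)+\Oh(H^{-2\kappa-1}).
\]
By~\eqref{meas}, the product has modulus at least $H^{-2\kappa}$, so the right side is not zero. Thus $b\mapsto(u_1(b),\dots,u_r(b))$ is injective. It follows that $H^\ell=\Oh(H^{r(d+2)})$, contrary to the choice of $\ell$.

\smallskip
$(iii)$~\emph{These two facts are incompatible with~\eqref{jp}.}

By the primitive element theorem, the field generated by the $\gamma_{ij\mu}$ has $t+1$ generators $\omega=(\omega_1,\dots,\omega_{t+1})$. Write $\gamma_{ij\mu}=N_{ij\mu}(\omega)/N_0(\omega)$, with fixed integer polynomials and $N_0(\omega)\ne0$. For $W\in\C^{t+1}$ near $\omega$, let $\gamma(W)$ be the array $(N_{ij\mu}(W)/N_0(W))$. With $E=d^2\ell rH^2$, put
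\[
g(W)=\sum_{B\in\cal B}\bigl|N_0(W)^E\,Q(x_B(\gamma(W)))\bigr|^2 .
\]
Identify $\C^{t+1}$ with $\R^k$. Then $g$ is a polynomial in $k$ real variables, of degree $\Oh(H^2)$, with integer coefficients of size $\e^{\Oh(H^2)}$. By step~$(i)$,
\[
g(\omega)\le\exp(-H^\tau+\Oh(H^2)).
\]

Let $J=H^{2\kappa+4}$, and let $y_0=\lfloor J\omega\rfloor/J$, taken coordinatewise in $\R^k$. The simplex $y_0+(k/J)\Delta_k$ contains $\omega$ and has diameter $\Oh(1/J)$. By step~$(ii)$, $g$ is positive on it. The polynomial $J^{\deg g}g(y_0+ky/J)$ has integer coefficients of bitsize $\Oh(H^2\log H)$. Applying~\eqref{jp} to it, we get
\[
g(\omega)\ge\exp\bigl(-\Oh(H^{2k+4}\log H)\bigr).
\]
Since $\tau=2k+5$, the two bounds contradict each other for large $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{field}]
The characters $n\mapsto n^{\theta_m}$ are distinct, hence linearly independent. So the dilates of $p$ span the same space as these characters. If some $\theta_m$ is not an integer, Proposition~\ref{inf} applies. If all are integers, each $\e^{p(n)}$ is algebraic over $\Q(\e^{c_1},\dots,\e^{c_r})$. It belongs to that field if the $\theta_m$ are also non-negative.

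There remains the case where all exponents are integers and $\theta_1<0$, say. Suppose that the field $F$ generated by the $\e^{p(n)}$ is finitely generated. The numbers $h^{\theta_m}$ are rational, so for some integer $M\ge1$ the function $Mc_1n^{\theta_1}$ is an integer combination of dilates of $p$. Hence $x_n=\exp(Mc_1n^{\theta_1})$ lies in $F$ for all $n$, and $x_1$ is an $n$th power in $F$ for all $n$. In a finitely generated field, such an element is a root of unity, and there are only finitely many roots of unity. All the $x_n$ are then roots of unity and form a finite set. But $x_n\to1$ and $x_n\ne1$ for large $n$, a contradiction.
\end{proof}

\subsection{Hypertranscendence Resulting from Arithmetic}

\begin{proof}[Proof of Theorem~\ref{main}, parts $(i)$ and $(iii)$]
If $p$ is not a polynomial, $\e^{p(n)}$ is hypertranscendental by Theorem~\ref{field} and Lemma~\ref{denom}. Part~$(iii)$ follows in the same way, since $\e^{x}$ is algebraic over $\Q(\cosh x)$, and $\cos x=\cosh\im x$.

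If $p$ is a polynomial, write $\e^{p(n)}=\prod_jq_j^{n^j}$, where $q_j$ is the exponential of the coefficient of $n^j$. When $q_j$ is a root of unity for all $j\ge2$, this is a geometric sequence times a periodic one, and the generating function is rational. Otherwise, let $d\ge2$ be the largest index such that $q_d$ is not a root of unity. Suppose that the generating function is D-algebraic.

We first reduce to algebraic $q_j$. Take an equation with coefficients in the ring $A$ generated over $\Q$ by the $q_j^{\pm1}$, and let $\beta$ be a non-zero coefficient of this equation. There is a homomorphism $A[1/\beta]\to\overline\Q$ under which $q_d$ does not become a root of unity. Indeed, any homomorphism will do if $q_d$ is algebraic. If $q_d$ is transcendental, its image can be prescribed outside a finite set, by Chevalley's theorem. The image of the series satisfies a non-trivial equation, so we may assume that all the $q_j$ lie in a number field.

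By Kronecker's theorem, this field has an absolute value with $|q_d|_v>1$. The coefficients $f_n$ of the series then satisfy $\log|f_n|_v\sim n^d\log|q_d|_v$. If $v$ is archimedean, this contradicts~\eqref{gevrey} for a conjugate series. If $v$ extends a $p$-adic absolute value, it contradicts the bound $|f_n|_v\le d_n$ given by Lemma~\ref{denom}.
\end{proof}

\section{\bf Sequences with Meromorphic Liftings}\label{sec:mero}

This section proves part $(ii)$ of Theorem~\ref{main}. In each case we assume that the generating function is D-algebraic and derive a contradiction.

\subsection{Large Denominators}

Let $u_n$ be one of $2^n+1$, $2^n-1$, $n!+1$, and put $h=\lfloor n^{1/3}\rfloor$. For $n-h<k<l\le n$, the number $\gcd(u_k,u_l)$ divides $2^{l-k}-1$ in the first two cases and $l!/k!-1$ in the third. So it is at most $n^h$. Comparing valuations shows that the least common multiple of a family of integers is at least their product divided by the product of their pairwise gcds. Since $u_k\ge2^{k-1}$,
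\[
\log\operatorname{lcm}(u_1,\dots,u_n)\ge h(n-h)\log2-h^3\log n\sim n^{4/3}\log2 .
\]
This contradicts Lemma~\ref{denom} for the sequence $1/u_n$.

For $\Gamma(n\im)$, the denominators are polynomials in $T_1=\e^{2\pi}$, which is transcendental by Gelfond's theorem. We have
\[
|\Gamma(n\im)|^2=\frac{2\pi\,\e^{\pi n}}{n\,(T_1^n-1)}.
\]
Take $A$, $q$, $D_n$ from Lemma~\ref{denom}. Let $A'$ be the ring generated by $A$, its complex conjugate, $\e^{\pm\pi}$, and $1/(2\pi)$. As $|D_n\Gamma(n\im)|^2\in A'$, the element $T_1^n-1$ divides $|D_n|^2$ in $A'$.

Complete $T_1$ to a transcendence basis $T=(T_1,\dots,T_t)$ of the fraction field of~$A'$. Choose a non-zero $G\in\Q[T]$ such that all elements of $A'$ are integral over $A_0=\Q[T][1/G]$. Their norms down to $\Q(T)$ then lie in $A_0$. The norm of $|q(k)|^2$ is $\cal N(k)$, for a fixed polynomial $\cal N\in A_0[X]$. Thus, for a fixed $j$, the elements $G^j\cal N(k)$, $k\ge1$, are non-zero polynomials in $T$ of bounded degree. Taking norms, we see that $T_1^n-1$ divides $\prod_{k\le n}\cal N(k)^{\lfloor n/k\rfloor}$ in $A_0$. Let $n$ be a large prime. The irreducible polynomial $1+T_1+\dots+T_1^{n-1}$ must divide $G$ or some $G^j\cal N(k)$, but its degree is too large.

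\subsection{Irrational Gevrey Orders}

For $f_n=\Gamma(n\sqrt2)$, Stirling's formula gives $\sigma(f)=\sqrt2$, contrary to~\eqref{gevrey}.

Now put $\alpha=\sqrt2$, $\beta=\sqrt3$, and $\phi(s)=\Gamma(\alpha s)/\Gamma(\beta s)$. The function $F(z)=\sum_{n\ge1}\phi(n)(-z)^n$ is entire, and the obstruction lies at infinity. Since $(\beta-\alpha)\pi/2<1$, Stirling's formula gives $s^j\phi(s)=\Oh(\e^{|s|})$ as $|s|\to\infty$ in any half-plane $\Re(s)\ge-B$, for every $j\ge0$. The Lindel\"of representation~\cite[Theorem~2]{FGS10} therefore holds:
\[
\delta^jF(z)=-\frac1{2\im\pi}\int_{1/2-\im\infty}^{1/2+\im\infty}s^j\phi(s)z^s\frac{\pi}{\sin\pi s}\,\dd s,\qquad z>0.
\]
As in Ford's lemma~\cite[Lemma~1]{FGS10}, we move the line of integration to the left. The poles are simple, and lie at $s=-k$ for $k\ge0$ and $s=-k/\alpha$ for $k\ge1$. We obtain, as $z\to+\infty$,
\[
F(z)\sim U(z^{-1})+V(z^{-1/\alpha}),\qquad U(X)=-\sum_{k\ge0}(-1)^k\phi(-k)X^k,
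\]
where $V$ is a formal power series with $V(0)=0$. The expansions of the $\delta^jF$ are the termwise derivatives of this one.

Take an equation $P(F,\delta F,\dots,\delta^\rho F)=0$ with constant coefficients. The exponents $j+k/\alpha$, for $j,k\ge0$, are pairwise distinct. So the equation holds for $U(X)+V(Y)$ in $\C[[X,Y]]$, with $\delta$ replaced by $-X\partial_X-\alpha^{-1}Y\partial_Y$. Setting $Y=0$ shows that $U$ is D-algebraic. However, the reflection formula gives
\[
\phi(-k)=\frac{\sin(\pi\beta k)}{\sin(\pi\alpha k)}\cdot\frac{\Gamma(1+\beta k)}{\Gamma(1+\alpha k)},\qquad k\ge1.
\]
Both sines have modulus at least a constant times $1/k$, because $\alpha$ and $\beta$ are quadratic irrationals. Hence $\sigma(U)=\sqrt3-\sqrt2$, contrary to~\eqref{gevrey}.

\subsection{Completion of the Proof of Theorem~\ref{main}}

Let $f(z)=\sum_{n\ge0}z^n/\zeta(n+2)$, and let $\mu$ be the M\"obius function. Then
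\[
f(z)=\sum_{k\ge1}\frac{\mu(k)}{k(k-z)},\qquad g(z):=(zf(z))'=\sum_{k\ge1}\frac{\mu(k)}{(k-z)^2}.
\]
Take an equation $P(g,g',\dots,g^{(\rho)})=0$ with constant coefficients. It is satisfied by all translates of $g$ and by their locally uniform limits. Put $h=\rho+1$, and let $k_1,\dots,k_h$ be any distinct multiples of $\prod_{p\le h}p^2$, where $p$ now denotes a prime.

For each $L>\max|k_i|$, there is $m>L$ with the following property: for $|j|\le L$, the integer $m+j$ is squarefree exactly when $j\in\{k_1,\dots,k_h\}$. This is the standard sieve for squarefree patterns~\cite{Mirsky}. For each of the other $j$, choose its own prime $p_j>\max(2L,h)$ and require $p_j^2\mid m+j$. Then $p_j^2$ divides no $m+k_i$. Let $y$ be an integer larger than $h$ and all the $p_j$. For each remaining prime $p\le y$, prescribe $m$ modulo $p^2$ so that $p^2$ divides no $m+k_i$. This is possible because the $k_i$ occupy one class if $p\le h$, and at most $h<p^2$ classes otherwise. In the resulting arithmetic progression, the proportion of $m$ for which some $m+k_i$ is not squarefree is at most $h\sum_{p>y}p^{-2}+\oh(1)<1$.

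Let $L\to\infty$ along a subsequence on which the signs $\epsilon_i=\mu(m+k_i)$ are constant. Then $g(z+m)$ tends to $\sum_i\epsilon_i(k_i-z)^{-2}$, locally uniformly in the upper half-plane. Evaluating the equation at $z=\im$ shows that the polynomial
\[
\prod_{\epsilon\in\{\pm1\}^h}P\bigl(\Psi_\epsilon(u)\bigr),\qquad
\Psi_\epsilon(u):=\Bigl((j+1)!\sum_{i=1}^h\epsilon_iu_i^{j+2}\Bigr)_{0\le j\le\rho},
\]
vanishes at $u_i=1/(k_i-\im)$. These points are Zariski dense in $\C^h$, so $P\circ\Psi_\epsilon=0$ for some $\epsilon$. The Jacobian of $\Psi_\epsilon$ is a non-zero constant times $u_1\cdots u_h\prod_{i<j}(u_i-u_j)$. Hence $P=0$, a contradiction. Theorem~\ref{main} is proved.\qed

\section{\bf Sequences with Non-Polar Singularities}\label{sec:mono}

\subsection{Variations of the Generating Function}

Fix $R\ge0$ and an integer $n_0$ with $a:=n_0-\frac12>R$. For $\phi\in\cal L_R$ and $\Re(t)>0$, put
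\[
G_\phi(t)=\sum_{n\ge n_0}\phi(n)\e^{-nt},\qquad \widehat\phi(t)=\int_a^\infty\phi(s)\e^{-st}\,\dd s.
\]
For $t>0$, the Abel--Plana formula reads
\[
G_\phi(t)=\widehat\phi(t)-\im\int_0^\infty\frac{\phi(a+\im y)\e^{-(a+\im y)t}-\phi(a-\im y)\e^{-(a-\im y)t}}{\e^{2\pi y}+1}\,\dd y .
\]
The last integral is holomorphic for $|\Im(t)|<2\pi$. Since $G_\phi$ has period $2\im\pi$, we conclude that, for every $k\in\Z$,
\begin{equation}\label{local}
G_\phi(t)-\widehat\phi(t+2\im\pi k)\quad\text{extends holomorphically to }t=-2\im\pi k.
\end{equation}

The function $\widehat\phi$ continues to the Riemann surface of the logarithm: integrate along $|s|=a$ as far as $\arg s=-\arg t$, and then along that ray. This also shows that $\widehat\phi(t)=\Oh(\e^{a|t|})$ for $|t|\ge1$ and bounded $\arg t$. For $\Re(t)>0$, we have
\[
v_\phi(t):=\widehat\phi(t\e^{2\im\pi})-\widehat\phi(t)=\int_{\cal H}\phi(s)\e^{-st}\,\dd s .
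\]
Here $\cal H$ comes from infinity along $\arg s=0$, goes once clockwise around $|s|=a$, and returns along $\arg s=-2\pi$. Replacing $a$ by another number larger than $R$ changes $\widehat\phi$ by an entire function and leaves $v_\phi$ unchanged. In particular,
\begin{equation}\label{typezero}
v_\phi(t)=\Oh(\e^{\varepsilon|t|})\quad\text{for all }\varepsilon>0\qquad(\phi\in\cal L_0,\ |t|\ge1,\ \arg t\text{ bounded}).
\end{equation}

\begin{lemma}\label{vanish}
Let $\phi\in\cal L_R$, and suppose that a finite sum $\sum_kc_kv_\phi(t+2\im\pi k)$ vanishes for $t>0$. Then $\chi(s)=\phi(s)\sum_kc_k\e^{-2\im\pi ks}$ extends to an entire function.
\end{lemma}

\begin{proof}
The hypothesis says that $\int_{\cal H}\chi(s)\e^{-st}\,\dd s=0$ for $t>0$. Replace $t$ by $t+1$, multiply by $\e^{xt}$ with $x<-a$, and integrate over $t>0$. This gives
\[
\int_{\cal H}\frac{\chi(s)\e^{-s}}{s-x}\,\dd s=0,
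\]
and the identity extends to all $x\notin[a,\infty[$ with $|x|>a$. The jump of the left side across $]a,\infty[$ is $\pm2\im\pi\e^{-x}(\chi(x\e^{-2\im\pi})-\chi(x))$. So $\chi$ is single-valued. The hypothesis now reads $\oint\chi(s)\e^{-st}\,\dd s=0$. Expanding in $t$ shows that the Laurent series of $\chi$ has no negative powers.
\end{proof}

For $\psi=(\psi_1,\dots,\psi_N)\in\cal L_R^N$, we define $G_\psi$, $\widehat\psi$, and $v_\psi$ componentwise.

\begin{definition}
A \emph{variation} of $\psi$ is an $N$-tuple $v$ of functions, analytic on the Riemann surface of the logarithm, with the following property. Every polynomial relation with coefficients holomorphic at $t=0$ that holds for $\widehat\psi(t)$, for small $t>0$, also holds for $\widehat\psi(t)+v(t)$.
\end{definition}

This notion is unchanged if entire functions are added to $\widehat\psi$. Analytic continuation around $0$ shows that $v_\psi$ is a variation. The next lemma says that variations can be applied independently at the points $-2\im\pi k$.

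\begin{lemma}[Independent variations]\label{cube}
Suppose that $P(G_\psi)=0$, with $P\in\C[y_1,\dots,y_N]$. Let $\cal V$ be a set of variations of $\psi$, let $t_0>0$, and let $U$ be a subspace of $\C^N$. Assume that for every $k_0\ge1$ the vectors $v(t_0+2\im\pi k)$, with $v\in\cal V$ and $k\ge k_0$, span $U$. Then $P$ vanishes on $G_\psi(t_0)+U$.
\end{lemma}

\begin{proof}
We claim that, for every finite set $S\subset\Z_{>0}$ and every choice of $v_k\in\cal V$,
\begin{equation}\label{subsets}
P\Bigl(G_\psi(t)+\sum_{k\in S}v_k(t+2\im\pi k)\Bigr)=0,\qquad\Re(t)>0.
\end{equation}
Assume this for $S$, and let $l\notin S$. The functions $v_k(t+2\im\pi k)$, $k\in S$, are holomorphic at $t=-2\im\pi l$. By~\eqref{local}, the argument of $P$ is therefore $\widehat\psi(t+2\im\pi l)$ plus a tuple holomorphic at that point. By the definition of a variation, we may add $v_l(t+2\im\pi l)$ to it. The resulting identity extends to the whole half-plane, and the claim follows by induction.

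Put $x=G_\psi(t_0)$. Suppose that the polynomial $u\mapsto P(x+u)$ on $U$ is non-zero, of degree $j$. Then $j\ge1$, and its $j$th mixed difference
\[
\Lambda(u_1,\dots,u_j)=\sum_{I\subset\{1,\dots,j\}}(-1)^{j-|I|}P\Bigl(x+\sum_{i\in I}u_i\Bigr)
\]
is a non-zero multilinear form on $U$. By hypothesis, there are disjoint finite sets $S_1,\dots,S_j\subset\Z_{>0}$ such that, for each $i$, the vectors $v(t_0+2\im\pi k)$ with $v\in\cal V$ and $k\in S_i$ span $U$. By~\eqref{subsets}, $\Lambda$ vanishes whenever each $u_i$ is taken from the $i$th of these spanning sets. So $\Lambda=0$, a contradiction.
\end{proof}

\subsection{Hypertranscendence Resulting from Monodromy}

\begin{proof}[Proof of Theorem~\ref{mono}$(i)$]
Suppose that $P(G_\phi,G_\phi',\dots,G_\phi^{(\rho)})=0$, with constant coefficients. For $\psi=((-s)^j\phi)_{0\le j\le\rho}$, this says that $P(G_\psi)=0$, and we have $v_\psi=(v_\phi,v_\phi',\dots,v_\phi^{(\rho)})$. Since $\phi$ is not meromorphic on $\C$, Lemma~\ref{vanish} shows that the functions $v_\phi(t+2\im\pi k)$, $k\ge1$, are linearly independent. So the Wronskian of any $\rho+1$ of them is not identically zero. Choose $t_0>0$ at which none of these countably many Wronskians vanishes. Lemma~\ref{cube} applies with $\cal V=\{v_\psi\}$ and $U=\C^{\rho+1}$, and gives $P=0$.
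\end{proof}

\subsection{Differential Independence}

Let $\cal E\subset\cal L_0$ be the $\C[s]$-module generated by the functions $\e^{cs^\theta}$ with $c\theta\ne0$ and $\Re(\theta)<1$. It contains entire functions, such as $\cosh\sqrt s$, on which monodromy gives no information. We first describe them.

\begin{lemma}\label{entire}
The generators of $\cal E$, together with $1$, are linearly independent over $\C[s]$. An entire function in $\cal E$ involves only generators with $\theta\in\Q\cap{]0,1[}$.
\end{lemma}

\begin{proof}
We use a standard fact. Let $F\supset\C$ be a differential field of functions. If $y_i'/y_i\in F$ for all $i$, and $y_i/y_j\notin F$ for $i\ne j$, then the $y_i$ are linearly independent over $F$. (Divide a shortest relation by one of its terms and differentiate.) For the first assertion, put $s=\e^x$ and take for $F$ the meromorphic functions of finite order in~$x$.

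An entire function is invariant under $s\mapsto s\e^{2\im\pi}$. By the first assertion, the finite set of pairs $(c,\theta)$ that it involves is stable under $(c,\theta)\mapsto(c\e^{2\im\pi\theta},\theta)$. Hence each $\theta$ is rational. Now take for $F$ the field of convergent Puiseux series at $s=0$. It contains the given function and all its terms with $\theta>0$. The function $1$ and the generators with rational $\theta<0$ are linearly independent over $F$, so these generators do not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}$(ii)$]
Take $n_0=1$, and let $\psi_1,\dots,\psi_N\in\cal E$ be linearly independent over $\C$. We show that $G_{\psi_1},\dots,G_{\psi_N}$ are algebraically independent over~$\C$. This suffices: since $G_{s\phi}=-G_\phi'$, it gives differential independence over $\C$, and adjoining the D-algebraic element $z=\e^{-t}$ does not change differential transcendence degrees.

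Suppose that $P(G_\psi)=0$ with $P\ne0$. After a linear change of variables, we may assume that $\psi_1,\dots,\psi_m$ form a basis of the entire functions in the span of the $\psi_i$. For $\lambda\in\C^N$, write $\lambda\cdot\psi=\sum\lambda_i\psi_i$. We use Carlson's theorem in the following form: a function that is holomorphic and of exponential type zero in $\Re(w)\ge0$, and vanishes at $0,1,2,\dots$, is zero.

\smallskip
$(a)$~\emph{Reduction to entire functions.} Fix $t_0>0$ and $k_0\ge1$. By~\eqref{typezero} and Carlson's theorem, $\lambda\cdot v_\psi(t_0+2\im\pi k)=0$ for all $k\ge k_0$ if and only if $v_{\lambda\cdot\psi}=0$. By Lemma~\ref{vanish} and Cauchy's theorem, this holds if and only if $\lambda\cdot\psi$ is entire. So Lemma~\ref{cube} applies with $\cal V=\{v_\psi\}$ and $U=\{0\}^m\times\C^{N-m}$. It gives
\[
P\bigl(G_{\psi_1}(t_0),\dots,G_{\psi_m}(t_0),y_{m+1},\dots,y_N\bigr)=0
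\]
for all $t_0>0$ and all $y_{m+1},\dots,y_N$. Thus $m\ge1$, and $G_{\psi_1},\dots,G_{\psi_m}$ are algebraically dependent. We may therefore assume that all the $\psi_i$ are entire.

\smallskip
$(b)$~\emph{The entire case.} We may now take the lower limit $0$ in the integral defining~$\widehat\psi$. By Lemma~\ref{entire}, each $\widehat\psi_i$ is a linear combination of derivatives of finitely many functions
\[
y(t)=\int_0^\infty\e^{cs^\theta-st}\,\dd s=\sum_{n\ge0}\frac{c^n\,\Gamma(n\theta+1)}{n!}\,t^{-n\theta-1},\qquad\theta=\frac bq,
\]
with integers $0<b<q$. Termwise differentiation shows that
\[
\nu(\nu-1)\cdots(\nu-q+1)\,y=c^q\Bigl(-\frac{\dd}{\dd t}\Bigr)^by,\qquad\nu:=-\frac1\theta\Bigl(t\frac{\dd}{\dd t}+1\Bigr).
\]
The only singular points of this equation are $0$ and $\infty$, and the latter is regular singular. So all solutions and their derivatives are analytic on the Riemann surface of the logarithm, with polynomial growth at infinity in sectors.

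The solutions of these finitely many equations generate a Picard--Vessiot extension of the field of meromorphic germs at $t=0$. Its Galois group $\cal G$ preserves each solution space, and its fixed field is the base field~\cite[Ch.~1]{PS}. Hence each $g\widehat\psi-\widehat\psi$, for $g\in\cal G$, is a variation of $\psi$ of polynomial growth. Let $\cal V$ be the set of these variations.

Suppose that $\lambda\cdot v(t_0+2\im\pi k)=0$ for all $v\in\cal V$ and all $k\ge k_0$. By Carlson's theorem, $\lambda\cdot\widehat\psi$ is fixed by $\cal G$, so it is meromorphic at $0$. The function $\chi=\lambda\cdot\psi$ is entire of order less than~$1$, so $\lambda\cdot\widehat\psi=\sum_j\chi^{(j)}(0)t^{-j-1}$. Thus $\chi$ is a polynomial. By Lemma~\ref{entire}, $\chi=0$, and hence $\lambda=0$. Lemma~\ref{cube} now applies with $U=\C^N$ and gives $P=0$, a contradiction.
\end{proof}

\section{\bf Conclusion}

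Every sequence in the main theorem of~\cite{FGS10} is hypertranscendental. For exponentials of power sums the classification is complete: the generating function is either rational or hypertranscendental. The arithmetic method needs no analytic continuation, so it also reaches rapidly oscillating sequences such as $\e^{\im n^{\sqrt2}}$. The monodromy method needs a lifting of slow growth, but it yields differential independence.

Two questions are not settled here. First, independence is proved only for $\Re(\theta)<1$. Theorem~\ref{field} cannot extend it by itself, since $\e^{cn^\theta}$ and $\e^{2cn^\theta}$ generate fields with the same algebraic closure. Second, our results do not decide whether the non-holonomic sequence $n^n$, or the sequence of prime numbers, is hypertranscendental.

\end{document}
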